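\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\bC}{\mathbf C}
\newcommand{\bG}{\mathbf G}
\newcommand{\bM}{\mathbf M}
\newcommand{\bD}{\mathbf D}
\newcommand{\bH}{\mathbf H}
\newcommand{\bN}{\mathbf N}
\newcommand{\eps}{\varepsilon}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Cot}{Cot}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
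\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title{Conformally Flat Area-Minimizing Currents\\ Are Immersed Outside a Discrete Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider locally area-minimizing integral currents of dimension $k\geq3$ in Euclidean space whose regular part is locally conformally flat or, more generally, has vanishing Cotton tensor. We prove that, outside a locally finite set, such a current is locally a finite sum of real-analytic minimal submanifolds. This description holds near every branch point, whatever its density or frequency. Consequently, the planar frequency is always an integer, and it equals $2$ outside a locally finite set. These results strengthen the branch obstruction of Iliashenko and answer three of his questions. They follow from a sheeting theorem of arbitrary multiplicity near sums of planes that share a line. A pair of Harvey--Lawson cones shows, for every $k\geq3$, that non-immersed points occur and that branch points of frequency $2$ can form a set of dimension $k-2$.
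\end{abstract}
\tableofcontents

\section{Introduction}

Let $T$ be a $k$-dimensional locally area-minimizing integral current without boundary in an open set $\mathcal U\subset\R^{k+m}$, where $k\geq3$ and $m\geq2$. Almgren proved that its singular set has dimension at most $k-2$ \cite{Alm,DLS3}. The set is now known to be rectifiable, and the behavior of $T$ is understood at $\HH^{k-2}$-almost every singular point, by the work of De Lellis--Minter--Skorobogatova \cite{DMS} and Krummel--Wickramasekera \cite{KW2,KW3,KW4}.

Motivated by the images of conformal $\phi$-curves, Iliashenko \cite{Il} asked how the singularities are restricted when the induced metric on $\reg T$ is locally conformally flat. We show that this condition rules out genuine branching altogether.

\subsection{Regularity and branch points}

A \emph{branch point} is a singular point at which some tangent cone is a plane $P$ with multiplicity $q\geq2$. It belongs to the \emph{rapid-decay set} $\mathcal R_q(T)$ if the rescalings of $T$ converge to this plane at a power rate. At such a point, the blow-ups of $T$ relative to $P$, called \emph{normalized tangent functions}, are nonzero homogeneous $q$-valued functions. Their degree $\nu$ is the \emph{planar frequency} \cite[Theorem~3.4]{KW3}. A tangent function is \emph{cylindrical} if its directions of translation invariance form a $(k-2)$-plane.

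Under local conformal flatness, \cite[Theorem~A]{Il} states that each nonzero component of a cylindrical tangent function of degree $\nu\ne2$ is repeated at least twice. It follows there that the points of $\mathcal R_2(T)\cup\mathcal R_3(T)$ with nonintegral frequency form a set of dimension at most $k-3$. For higher densities the bound covers only irrational frequencies and those with denominator greater than $q/2$. Repeated components, frequency $2$, and branch points without rapid decay are the first three open questions of \cite[Section~8]{Il}.

We call $T$ \emph{immersed} at $x$ if, near $x$, it is a finite sum of oriented smooth embedded minimal submanifolds without boundary. These \emph{sheets} are real analytic, and they may cross, touch, or coincide. Recall that a locally conformally flat metric has vanishing Cotton tensor in every dimension $k\geq3$. For $k\geq4$ the latter condition is weaker.

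\begin{mainthm}[Regularity]\label{thm:A}
Let $T$ be as above, and suppose that the induced metric on $\reg T$ has vanishing Cotton tensor. Then the points at which $T$ is not immersed form a locally finite subset of $\mathcal U$. At such a point, every tangent cone is immersed away from its vertex and is not a sum of planes. In particular, $T$ is immersed at every branch point.
\end{mainthm}

Thus a branch point can only be a point of tangency between analytic sheets.

\begin{mainthm}[Branch points]\label{thm:B}
Let $T$ satisfy the hypotheses of Theorem~\ref{thm:A}.
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item Every branch point of density $q$ lies in $\mathcal R_q(T)$, and its planar frequency is an integer $\nu\geq2$. The normalized tangent function is unique and consists of $q$ single-valued harmonic polynomials.
\item The branch points with $\nu\neq2$ form a locally finite subset of $\mathcal U$. At these points the tangent function has no direction of translation invariance.
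\item For every $k\geq3$ there is such a current in $\C^k$, special Lagrangian and locally conformally flat, which has a non-immersed point and whose branch points of frequency $2$ form a set of dimension $k-2$.
\end{enumerate}
\end{mainthm}

Hence the sets whose dimension is estimated in \cite[Theorem~A]{Il} are empty, and cylindrical tangent functions of degree $\nu\ne2$ do not occur with any multiplicities. Part~(iii) shows that the exceptional set in Theorem~\ref{thm:A} cannot be removed, and that Almgren's bound cannot be lowered at frequency $2$.

\subsection{Sheeting and compactness}

Both theorems come from an a priori estimate. We say that a convergent sequence $T_i\to T$ is \emph{sheeted} at $x$ if, in a fixed ball about $x$ and for large $i$, the currents $T_i$ are immersed with uniformly bounded second fundamental forms.

\begin{mainthm}[Sheeting and compactness]\label{thm:C}
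Let $T_i$ satisfy the hypotheses of Theorem~\ref{thm:A} and converge to $T$ with locally bounded mass. Then $T$ satisfies the same hypotheses. The convergence is sheeted outside a locally finite set. It is also sheeted at every point where $T$ has a tangent cone invariant along a line, for instance a plane of any multiplicity.
\end{mainthm}

Ikonen \cite{Ik} and Iliashenko \cite{Il2} recently proved that nonconstant conformal $\phi$-curves have discrete critical sets. Their maps are defined on a smooth manifold, so the conformal structure extends across the singular points by assumption. For a current no such parametrization is given, and none need exist. In codimension one, Minter--Stanbury \cite{MS} exclude branching for minimizers mod $p$ whose classical singularities are immersed, by a different mechanism.

The proof is an induction on multiplicity and has three parts. We first show that closeness to a union of planes improves from scale to scale. Near a single plane, we then use frequency pinching and a monodromy argument to reduce any genuine branching to a single cycle $\operatorname{Re}(cz^\nu)$, which the Cotton tensor excludes. Near several planes, we exclude small necks by stretching the current along the common line.

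The observation that the Cotton tensor detects $\operatorname{Re}(cz^\nu)$ is due to Iliashenko \cite[Section~4]{Il}. We apply it to the deviation of the sheets from their average. Studying that deviation by a frequency function, without a center manifold, follows Simon--Wickramasekera \cite{SW}; see also \cite{KMW}. We use the computation of Garofalo--Lin \cite{GL}, and a Weiss-type formula for almost minimizers as in Jeon--Petrosyan \cite{JP}. Our competitors are glued as in De Lellis--Spadaro \cite{DLS1}, and the tilt along the common line is a quantity familiar from Simon \cite{SimCyl}.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and proves three elementary lemmas. Section~\ref{sec:scales} sets up the induction and treats approximation by planes. Sections~\ref{sec:flat} and~\ref{sec:several} complete the induction for one plane and for several planes. Section~\ref{sec:main} deduces the theorems, Section~\ref{sec:examples} gives the examples, and Section~\ref{sec:questions} lists what remains open.

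\section{Preliminaries}\label{sec:prelim}

\subsection{Currents}
Let $\CC(\mathcal U)$, or simply $\CC$, be the class of currents in Theorem~\ref{thm:A}. We write $A$ for the second fundamental form and $T_{x,r}$ for the image of $T$ under $y\mapsto(y-x)/r$. A \textbf{cycle} is an integral current without boundary in the open set under discussion. We use monotonicity, Allard's theorem and tilt-excess inequality, slicing, the constancy theorem, and the isoperimetric inequality as in \cite{Sim}. For minimizers, convergence of currents includes convergence of mass measures, varifolds, and supports. We pass to subsequences without comment.

A \textbf{part} of $T\in\CC$ is an integer-rectifiable current $T'$ such that $\|T\|=\|T'\|+\|T-T'\|$ and $\HH^{k-1}(\supp\partial T')=0$. Then $\partial T'=0$ by \cite[4.1.20]{Fed}, and $T'\in\CC$. By Almgren's theorem, every union of components of $\reg T$ defines a part. In particular, a minimizer in a ball with $A=0$ on its regular set is a sum of planes, and two distinct planes of the sum meet in dimension at most $k-2$.

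The \textbf{regularity scale} $\mathfrak r_T(x)$ is the supremum of the $r$ such that $T$ is immersed in $B_r(x)$ with $|A|\leq1/r$, or zero if there is none. It satisfies $\mathfrak r_T(y)\geq\mathfrak r_T(x)-|x-y|$. A sequence is sheeted at $x$ exactly when $\liminf\mathfrak r_{T_i}(x)>0$. In that case, along a subsequence, $T_i$ is near $x$ a sum of smoothly converging minimal graphs.

\subsection{Multivalued functions}
We follow \cite{DLSQ} for the space $\mathcal A_q(\R^m)$ of unordered $q$-tuples, its metric $\mathcal G$, and Almgren's bi-Lipschitz embedding $\boldsymbol\xi$ and Lipschitz retraction $\boldsymbol\rho$. The graph current of $u$ is $\bG_u$, and its average is $\bar u$. We use the following facts about Dirichlet minimizers from \cite[Chapter~3]{DLSQ}. They are locally H\"older continuous and compact under local energy and $L^2$ bounds, and their average is harmonic. If $\varphi\not\equiv0$ has zero average, its zero set has dimension at most $k-2$. At each zero the frequency is nondecreasing in the radius, is constant only if $\varphi$ is homogeneous, and produces nonzero homogeneous tangent maps.

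Let $Z$ be a cycle with bounded support in $B_{4s}\times\R^m$ that projects to $q\cur{B_{4s}}$. Put $\mathbf e(F):=\|Z\|(F\times\R^m)-q|F|$ and $E:=\mathbf e(B_{4s})/|B_{4s}|$. We need three results.
\begin{enumerate}[label=(R\arabic*),leftmargin=3em]
\item If $16^kE<\delta<1$, there is $u:B_{3s}\to\mathcal A_q(\R^m)$ with $\Lip u\leq C\delta^{1/2}$ such that $Z=\bG_u$ over the set where the noncentered maximal function of $\mathbf e$ is less than $\delta$. The rest of $B_{3s}$ has measure at most $Cs^kE/\delta$ \cite[Proposition~3.2]{DLS1}.
\item If $Z$ is minimizing and $s=1$, then over $B_1$ there are a Lipschitz $u$ and a Dirichlet minimizer $w$ with $\int|Dw|^2=O(E)$ and $\bM(Z-\bG_u)+\int\mathcal G(u,w)^2=o(E)$ as $E\to0$ \cite[Theorems~2.4 and~2.6]{DLS1}.
\item Let $Z$ be minimizing, $s=1$, and $E$ small. Let $\Pi$ be a union of at most $q$ horizontal planes, and suppose $h^2:=\int\dist^2(\cdot,\Pi)\,d\|Z\|\leq1$. Then $\mathbf e(B_1)\leq Ch^2$, and $\dist(\cdot,\Pi)\leq Ch$ on the support over $B_1$ \cite[Theorem~3.2]{DMS}; see also \cite{KW2}.
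\end{enumerate}

A $q$-valued function is \textbf{unbranched} on an open set if it is locally of the form $\sum_l\cur{u_l}$ with real-analytic \textbf{branches} $u_l$. The germs of the branches then form a covering space of that set.

\subsection{The Cotton tensor}
Let $S=(k-2)^{-1}\bigl(\operatorname{Ric}-\frac{\operatorname{Scal}}{2(k-1)}g\bigr)$ and $\Cot(a,b,c)=\nabla_cS(a,b)-\nabla_bS(a,c)$. On a minimal submanifold of Euclidean space, $\operatorname{Ric}(a,b)=-\sum_l\langle A_{al},A_{bl}\rangle$. Hence $\Cot$ is a universal bilinear expression in $A$ and $\nabla A$. For orthonormal $e,a$, the Codazzi equation gives
\begin{equation}\label{eq:cotton}
(k-2)\Cot(e,e,a)=\frac{\nabla_a|A|^2}{2(k-1)}
+\sum_l\bigl(\langle\nabla_eA_{el},A_{al}\rangle-\langle\nabla_eA_{al},A_{el}\rangle\bigr).
\end{equation}
For a harmonic function $f$ with values in $\R^m$, let $\QQ(f)$ be the same bilinear expression in $D^2f$ and $D^3f$. If $\lambda_if_i$ have minimal graphs with $\Cot=0$, $\lambda_i\to0$, and $f_i\to f$ smoothly, then $f$ is harmonic and $\QQ(f)=0$. By \eqref{eq:cotton},
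\begin{equation}\label{eq:Q}
2(k-1)(k-2)\,\QQ(f)(e,e,a)=\partial_a|D^2f|^2\qquad\text{if }\partial_ef=0.
\end{equation}

\begin{lemma}\label{lem:cotton}
Let $M$ be a connected immersed minimal submanifold with $\Cot=0$.
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item If a constant unit vector is tangent to an open subset of $M$, then $|A|$ is constant.
\item If $f$ is harmonic, $\QQ(f)=0$, and $\partial_ef=0$ for some $e\neq0$, then $D^2f$ is locally constant.
\item Either $A\equiv0$, or the zeros of $A$ are isolated.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), $\nabla_eA=0$ for that vector $e$, so \eqref{eq:cotton} and analyticity apply. In (ii), $|D^2f|$ is locally constant by \eqref{eq:Q}, and $\Delta|D^2f|^2=2|D^3f|^2$.

If (iii) fails, the analytic set $\{A=0\}$ contains a smooth arc. Choose a point of the arc where the vanishing order $\nu-2\geq1$ of $A$ is least, and let $e$ be tangent to the arc there. Since $\nabla^{\nu-3}A=0$ along the arc, $\nabla_e\nabla^{\nu-3}A=0$. The leading Taylor term $p$ of $M$, as a graph over its tangent plane, is therefore harmonic of degree $\nu\geq3$ with $\partial_ep=0$ and $\QQ(p)=0$. This contradicts (ii).
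\end{proof}

\subsection{The complement of a plane of codimension two}
Write points of $\R^k$ as $(z,t)\in\C\times\R^{k-2}$, with $z=x+iy=|z|e^{i\theta}$, and let $L=\{z=0\}$. A $q$-valued function that is unbranched off $L$ lifts to $q$ single-valued functions on the $q!$-fold cyclic cover of $\R^k\setminus L$.

\begin{lemma}\label{lem:liouville}
Let $w$ be harmonic on a finite connected cover of $\R^k\setminus L$.
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item If $\int_{B_R}|Dw|^2\leq CR^{k-\gamma}$ for some $\gamma>0$ and all $R\geq1$, then $w$ is independent of $t$. If also $\QQ(w)=0$, then $w$ is constant.
\item If $|D^2w|\leq C/|z|$, then $w$ is affine.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $b\in L$, take the Euclidean norm of $w(\cdot+b)-w$ over each fiber of the cover. This function lies in $W^{1,2}_{\rm loc}(\R^k)$ and is subharmonic off $L$. Since $L$ has zero capacity, it is subharmonic on $\R^k$. Its mean square on $B_R$ is $O(R^{-\gamma})$, so it vanishes. If $\QQ(w)=0$, then $D^2w$ is constant by Lemma~\ref{lem:cotton}(ii), and the growth bound gives $Dw=0$.

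(ii) The function $\partial_\theta Dw$ is bounded and harmonic. Caccioppoli's inequality, with a logarithmic cutoff at $L$, shows that it satisfies the growth bound in (i) with $\gamma=2$. It is thus a bounded harmonic function of a root of $z$, hence constant. Its mean on a lifted circle is zero, so $Dw$ depends only on $(|z|,t)$. It follows that $w=xG_1+yG_2+G_0$, where $G_1=w_x$, $G_2=w_y$, and $G_0$ depend only on $(|z|,t)$. Differentiating radially shows that all three are independent of $|z|$. Differentiating in $t$ then shows that $G_1,G_2$ are constant. So $D^2w$ is independent of $z$, and it vanishes by the assumed bound.
\end{proof}

A closed set $\Sigma$ is \textbf{$\delta$-flat} in $B_r(Y)$ if $\Sigma\cap B_r(Y)$ lies within distance $\delta r$ of an affine $(k-2)$-plane. Set $\delta_0=10^{-5}$.

\begin{lemma}\label{lem:loops}
Let $\Sigma\subset B_4\cap\{|z|\leq\delta_0\}$ be relatively closed, and $\delta_0$-flat in $B_r(Y)$ for all $Y\in\Sigma\cap B_3$ and $r\leq1$. Then every loop in $B_1\setminus\Sigma$ based at $(1/2,0)$ is homotopic in $B_3\setminus\Sigma$ to a power of the circle $\{|z|=1/2,\ t=0\}$.
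\end{lemma}
\begin{proof}
Let $d=\dist(\cdot,\Sigma)$ and $s\leq10^{-3}$. For $Y\in\Sigma\cap B_2$, let $L'$ be an approximating plane in $B_{100s}(Y)$, and let $d'$ be the distance to the projection of $\Sigma\cap B_{100s}(Y)$ onto $L'$. Then $|d-d'|\leq s/1000$ on $B_{50s}(Y)$. Pushing a point away from $L'$ along a normal ray does not decrease $d'$, and a push of length $4s$ gives $d'\geq4s$.

Suppose that $d\geq s$ on a loop, and divide it into arcs of diameter at most $s$. At each vertex with $d<3s$, insert such a push and its reverse. The loop becomes a product of paths of diameter at most $9s$ in $\{d\geq s/2\}$, with endpoints in $\{d\geq3s\}$. If one of these paths meets $\{d<2s\}$, choose $Y$ within $2s$ of it, perturb it off $L'$, and push it by $4s$. The new path and the tracks of its endpoints lie in $\{d\geq2s\}$. We have deformed the loop into $\{d\geq2s\}$, avoiding $\Sigma$ and staying within $20s$ of it.

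Repeating with doubled values of $s$, we reach a loop in $B_2\cap\{d\geq10^{-3}\}$. A last push away from $L$ takes it into $B_3\cap\{|z|>\delta_0\}$, which deformation retracts onto the circle.
\end{proof}

\section{Approximation by planes at all scales}\label{sec:scales}

We prove the following statement by induction on $q$.
\begin{quote}
$(S_q)$ If $T_i\in\CC$ converge near $0$ to a sum of at most $q$ oriented planes through $0$, counted with multiplicity and containing a common line, then the convergence is sheeted at $0$.
\end{quote}
Statement $(S_q)$ also gives sheeting at any point $x$ where the limit merely has such a tangent cone. Indeed, if $\mathfrak r_{T_i}(x)\to0$, we can choose $s_i\to0$ so slowly that $(T_i)_{x,s_i}$ converges to this cone and $\mathfrak r_{T_i}(x)/s_i\to0$.

Allard's theorem gives $(S_1)$. \emph{In Sections~\ref{sec:scales}--\ref{sec:several} we fix $q\geq2$ and assume $(S_{q-1})$.} We also fix $\bC=\sum_{l=1}^q\cur{P_l}$, where each $P_l$ contains the unit vector $e$.

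\subsection{Blow-ups}
For a $q$-valued $\varphi$, let $K_\varphi$ be the set where all its values coincide. Let $\mathcal D$ be the class of Dirichlet minimizers on $\R^k$ that are unbranched off $K_\varphi$, with branches satisfying $\QQ=0$ there. This class is closed under rescaling, subtraction of affine maps, and locally uniform limits.

\begin{lemma}\label{lem:blowup}
Let $T_i\in\CC$ converge to $q\cur{\R^k}$ on every ball, and let $h_i\to0$. Suppose that for each $R$ we have $\dist(\cdot,\R^k)=O(h_i)$ on $\supp T_i\cap B_R$. Then there is $\varphi\in\mathcal D$ such that the sets
\[
\{Y/h_i:(X,Y)\in\supp T_i,\ |Y|<1\}
\]
converge in Hausdorff distance to the set of values of $\varphi(X)$, locally uniformly in $X$. The convergence of $T_i$ is sheeted off $K_\varphi$.
\end{lemma}
\begin{proof}
By (R3), the excess is locally $O(h_i^2)$. By (R2), $T_i$ agrees up to mass $o(h_i^2)$ with graphs of functions $u_i$, and $u_i/h_i$ converges in $L^2_{\rm loc}$ to a Dirichlet minimizer $\varphi$. Fix $X$ and apply (R3) over $B_{4\rho}(X)$, with the planes at heights $h_i\varphi(X)$. The support over $B_\rho(X)$ then lies within $h_i(C\operatorname{osc}_{B_{4\rho}(X)}\varphi+o(1))$ of these planes. For small $\rho$, the resulting strips are disjoint. By the $L^2$ convergence, the part of $T_i$ in each strip projects with the multiplicity of the corresponding value. This proves the Hausdorff convergence. If $X\notin K_\varphi$, each part has multiplicity less than $q$, so $(S_{q-1})$ applies to it. The sheets, divided by $h_i$, converge smoothly to harmonic functions with $\QQ=0$.
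\end{proof}

\begin{lemma}\label{lem:D}
If $\varphi\in\mathcal D$ and $|\varphi(X)|\leq C(1+|X|)\log(2+|X|)$, then $\varphi=\sum_l\cur{\ell_l}$ with $\ell_l$ affine.
\end{lemma}
\begin{proof}
We first claim that $\mathcal D$ has no nonzero homogeneous element $\psi$ of degree in $(0,1)$. Otherwise choose one whose subspace $V$ of translation invariance has maximal dimension. Its average is zero. A tangent map at a point of $K_\psi\setminus V$ would have no larger degree and more invariance, so $K_\psi=V$. Since $\dim V\leq k-2$, Lemma~\ref{lem:liouville}(i) makes $\psi$ constant, a contradiction.

The average of $\varphi$ is affine, and we subtract it. We may assume $\varphi\not\equiv0$. If $K_\varphi=\varnothing$, the branches are entire harmonic functions, hence affine. At a point of $K_\varphi$, the frequency is at least $1$ by the claim and at most $1$ by the growth bound. So $\varphi$ is homogeneous of degree $1$ about each such point. Then $K_\varphi$ is an affine subspace of dimension at most $k-2$, and $\varphi$ is invariant along it. Homogeneity gives $|D^2\varphi|\leq C/\dist(\cdot,K_\varphi)$, and Lemma~\ref{lem:liouville}(ii) applies.
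\end{proof}

\subsection{Improvement of the approximation}
Let $x\in\supp T$. A \textbf{$\delta$-fit} in $B_r(x)$ is a union $\Pi$ of at most $q$ affine $k$-planes such that $\supp T\cap B_r(x)$ lies within $\delta r$ of $\Pi$, and $\Pi\cap B_r(x)$ lies within $\delta r$ of $\supp T$. Let $\beta(x,r)$ be the least such $\delta$. Let $\tau(x,r)$ be the least $\delta$ when each plane must be parallel to one of the $P_l$. Then $\beta\leq\tau\leq1$.

We will repeatedly use the following \textbf{matching principle}. If a flat $k$-disc of radius $r$ lies within $\delta r$ of a union of $q$ affine $k$-planes, then it lies within $C\delta r$ of one of them. Indeed, one plane is that close on a fraction $1/q$ of the disc, and the distance to it is the norm of an affine map.

In particular, a plane of an optimal fit in $B_r(x)$ that meets $B_{r/2}(x)$ makes an angle at most $C(\beta(x,r)+\beta(x,2r))$ with a nearby plane of an optimal fit in $B_{2r}(x)$. Chaining these matches gives
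\begin{equation}\label{eq:chain}
\tau(x,r)\leq C\tau(x,2^Jr)+C\sum_{j=0}^J\beta(x,2^jr)\qquad(J\geq2).
\end{equation}

\begin{lemma}\label{lem:curv}
There are $C,\eps>0$ with the following property. If $u:B_1\to\R^m$ has minimal graph, $\|u\|_{C^3}\leq\eps$, and the graph lies within $\delta$ of a union of $q$ affine $k$-planes, then $|D^2u(0)|\leq C\delta$.
\end{lemma}
\begin{proof}
Otherwise there are $u_i\to0$ in $C^3$ such that $\Lambda_i:=\max(1-|X|)^2|D^2u_i(X)|$ satisfies $\delta_i/\Lambda_i\to0$. Let $X_i$ attain the maximum and put $s_i=(1-|X_i|)/2$. Subtract from $u_i(X_i+s_i\,\cdot)$ its affine Taylor polynomial at $0$, and divide by $\Lambda_i$. The resulting functions converge in $C^2_{\rm loc}(B_1)$ to a harmonic $w$ with $|D^2w(0)|=1/4$. One of the planes is within $\delta_i$ of the graph over a fraction $1/q$ of $B_{s_i/2}(X_i)$. It is nearly horizontal because $\delta_i=o(s_i)$. Hence $w$ agrees with an affine map on a set of positive measure. By analyticity $w$ is affine, a contradiction.
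\end{proof}

\begin{lemma}\label{lem:improve}
There are $\eta_0>0$ and $M>2$ with the following property. Let $T\in\CC(B_{4M})$, $0\in\supp T$, $\|T\|(B_M)\leq(q+\frac12)\omega_kM^k$, and $\tau(0,s)\leq\eta_0$ for $1\leq s\leq M$. Then
\[
\beta(0,1)\leq\tfrac12\sup\{\beta(y,s):y\in\supp T\cap B_M,\ M^{-1}\leq s\leq M\}.
\]
\end{lemma}
\begin{proof}
Take counterexamples $T_i$ with $\eta_0=1/i$ and $M=i$, and put $b_i=\beta_{T_i}(0,1)>0$. All the numbers $\beta(y,s)$ in the statement are at most $2b_i$. The limit $T_\infty$ is a sum of at most $q$ affine planes parallel to $e$.

\emph{Step 1: the convergence is sheeted off an affine subspace of dimension at most $k-2$.}
If $T_\infty$ is not a single plane of multiplicity $q$, its points of density $q$ form such a subspace, possibly empty, and $(S_{q-1})$ applies elsewhere.

Otherwise, rotate $T_i$ so that $\R^k$ minimizes $\sup_{\supp T_i\cap B_1}\dist(\cdot,P)$ among linear planes $P$. Let $h_i$ be this minimum plus $b_i$. For fixed $j$, the planes of the fit in $B_{2^j}$ that meet $B_{2^{j-1}}$ converge to $\R^k$, so they can be matched downward to the fit in $B_1$. Thus the height in $B_R$ is at most $CR(h_i+b_i\log R)$, for each $R\geq2$ and large $i$. By Lemmas~\ref{lem:blowup} and~\ref{lem:D}, the blow-up $\varphi$ consists of $q$ affine maps. Their graphs give a fit showing that $b_i=o(h_i)$. By the choice of $\R^k$, the affine maps are therefore not all equal. So $K_\varphi$ is the required subspace.

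\emph{Step 2: the sheets are planar up to $o(b_i)$.}
In each plane $P$ of $T_\infty$ choose a $(k-2)$-plane $L_P=\{z=0\}$ containing that subspace. Over compact subsets of the $q!$-fold cover of $P\setminus L_P$, the sheets converging to $P$ are graphs of functions $u_{i,l}\to0$. Lemma~\ref{lem:curv}, on discs of radius $|z|/2$, gives $|D^2u_{i,l}|\leq Cb_i/|z|$ for large $i$. Let $\ell_{i,l}$ be the affine Taylor polynomial of $u_{i,l}$ at a fixed base point. Then $(u_{i,l}-\ell_{i,l})/b_i$ converges to a harmonic function, which is zero by Lemma~\ref{lem:liouville}(ii). Let $\Pi_i$ be the union of the graphs of all the $\ell_{i,l}$. It consists of at most $q$ planes. On compact sets disjoint from $\bigcup L_P$, the sets $\Pi_i$ and $\supp T_i$ are within $o(b_i)$ of each other.

\emph{Step 3: fill in a neighborhood of $\bigcup L_P$.}
Fix a small $s>0$ and let $y\in\supp T_i\cap B_2$. By comparison of volumes there is $\Lambda=\Lambda(k,q)$ such that every $k$-plane meeting $B_s(y)$ contains a disc of radius $s$ in $B_{\Lambda s/2}(y)$ at distance at least $s$ from $\bigcup L_P$. Apply the matching principle on these discs, in both directions, to $\Pi_i$ and an optimal fit in $B_{\Lambda s}(y)$. It shows that $\Pi_i$ and $\supp T_i$ are within $Csb_i+o(b_i)$ of each other in $B_{s/2}(y)$. For large $i$ these balls cover both sets in $B_1$. Hence $b_i\leq Csb_i+o(b_i)$, which is false for small $s$.
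\end{proof}

Put $\alpha=\log2/\log M\in(0,1)$. Let $T\in\CC(B_{5R}(x))$ and $x\in\supp T$. Suppose that $\tau(y,s)\leq\eta_0$, and that the mass ratio of $B_s(y)$ is at most $q+\frac12$, whenever $y\in\supp T\cap B_R(x)$ and $r_0<s\leq R$. Lemma~\ref{lem:improve} can be iterated $j$ times as long as $M^{-j}r>r_0$ and $2M^jr\leq R$. Therefore
\begin{equation}\label{eq:decay}
\beta(x,r)\leq C\bigl((r_0/r)^\alpha+(r/R)^\alpha\bigr)\qquad(0<r\leq R).
\end{equation}

\subsection{A dichotomy}
A \textbf{bubble} is a current $T\in\CC(\R^{k+m})$ with the following properties. It is not a sum of planes. As $R\to\infty$, $T_{0,R}$ converges to a sum $\bC'$ of $q$ planes, each equal to some $P_l$ up to orientation, and not all the same. Finally,
\begin{equation}\label{eq:bubble}
h(R):=\sup_{\supp T\cap B_R}\dist(\cdot,\supp\bC')\leq CR^{1-\alpha}\qquad(R\geq1).
\end{equation}

\begin{proposition}\label{prop:dichotomy}
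Let $T_i\in\CC(B_{10})$ converge to $\bC$. Then either a bubble exists, or
\begin{equation}\label{eq:allscales}
\sup\{\tau_{T_i}(x,r):x\in\supp T_i\cap B_1,\ 0<r\leq1\}\longrightarrow0.
\end{equation}
\end{proposition}
\begin{proof}
Suppose that the supremum exceeds some $\eta\in(0,\eta_0)$ for all $i$.

\emph{Step 1: choose a point and a scale.}
For $x\in\supp T_i\cap B_2$ let $\sigma(x)$ be the supremum of the $r\leq1$ with $\tau(x,r)\geq\eta$, or zero if there is none. Then $\sup\sigma\to0$, since the supports converge. Start at a point $x\in B_1$ with $\sigma(x)>0$. Replace $x$ by $y$ as long as there is $y$ with $\sigma(y)>\max\{2\sigma(x),|y-x|^2\}$. The process ends, and the total displacement is at most $C(\sup\sigma)^{1/2}$. We obtain $x_i$ and $\sigma_i=\sigma(x_i)>0$ with
\[
\sigma(y)\leq\max\{2\sigma_i,|y-x_i|^2\}\qquad\text{for all }y.
\]
Applying \eqref{eq:decay} with $R=r^{3/4}$ and $r_0=\max\{2\sigma_i,r^{3/2}\}$ gives $\beta(x_i,r)\leq C((\sigma_i/r)^\alpha+r^{\alpha/4})$ for $r$ below a fixed constant. Sum this in \eqref{eq:chain} up to a radius comparable to a fixed small $\rho$. Letting $i\to\infty$ and then $\rho\to0$, we find $\limsup_i\tau(x_i,R\sigma_i)\leq CR^{-\alpha}$ for $R\geq1$.

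\emph{Step 2: pass to the limit.}
Let $T=\lim(T_i)_{x_i,\sigma_i}$. Its mass ratios are at most $q$, $0\in\supp T$, and $\tau_T(0,R)\leq CR^{-\alpha}$. If $T$ were a sum of planes, they would be parallel to the $P_l$, contradicting the definition of $\sigma_i$. By monotonicity, $T$ therefore has no regular point of multiplicity $q$. So $(S_{q-1})$ gives $T\in\CC$.

Every limit of $T_{0,R}$ as $R\to\infty$ is a sum of at most $q$ of the planes $\pm P_l$. The set of limits is finite and connected, so it is a single cone $\bC'$. For large $R$, a point of $\supp T\cap B_{2R}$ is within $CR^{1-\alpha}$ of a plane $a+P$ of the fit defining $\tau(0,4R)$. Here $P\subset\supp\bC'$, $a\perp P$, and $|a|=o(R)$. Test the fit at a point of $(a+P)\cap B_{R/2}$ whose distance from the other planes of $\bC'$ is comparable to $R$. This gives $|a|\leq h(R)+CR^{1-\alpha}$. Thus $h(2R)\leq h(R)+CR^{1-\alpha}$, which implies \eqref{eq:bubble}.

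\emph{Step 3: identify $\bC'$.}
No sequence $T_{0,R_i}$ with $R_i\to\infty$ is sheeted at $0$, since that would give $\mathfrak r_T(0)=\infty$. By $(S_{q-1})$, the cone $\bC'$ has total multiplicity $q$. Suppose that it is a single plane. By \eqref{eq:bubble} there are $R_i\to\infty$ with $h(\lambda R_i)\leq2\lambda^{1-\alpha/2}h(R_i)$ for all $\lambda\geq1$. Apply Lemmas~\ref{lem:blowup} and~\ref{lem:D} to $T_{0,R_i}$, with $h_i=h(R_i)/R_i$. The blow-up $\varphi$ grows sublinearly, so it is constant. Its values include $0$ and a unit vector. Hence $K_\varphi=\varnothing$ and the sequence is sheeted at $0$, a contradiction.
\end{proof}

\section{Sheeting near a single plane}\label{sec:flat}

\begin{proposition}\label{prop:flat}
Statement $(S_q)$ holds when the limit is $q\cur{\R^k}$.
\end{proposition}

The proof occupies this section. After rescaling, the currents $T_i$ converge in $B_{10}$. A bubble requires two distinct planes, so \eqref{eq:allscales} holds.

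\subsection{Reduction to a graph with tangential branch set}
By \eqref{eq:allscales}, the tangent planes of $\reg T_i$ in $B_1$ are uniformly close to $\pm\R^k$. The negatively oriented points define a part whose mass tends to zero, so it is absent from $B_{1/2}$ by monotonicity. By (R1), $T_i$ is over $B_{1/8}$ the graph of a $q$-valued function whose Lipschitz constant tends to zero.

Fix a large $i$ and write $T=T_i=\bG_u$. Let $\Sigma\subset B_{1/8}$ be the relatively closed set of points near which $u$ is not unbranched. It suffices to prove $\Sigma=\varnothing$. For then $u$ consists of $q$ single-valued solutions of the minimal surface system with small gradient, and interior estimates give the proposition. \emph{We assume $\Sigma\ne\varnothing$.} All estimates below are locally uniform in $B_{1/8}$.

By $(S_{q-1})$, (R1), and rescaling at a point, a member of $\CC$ with projection multiplicity less than $q$ and sufficiently small oriented tilt everywhere is immersed. Also $\HH^{k-1}(\Sigma)=0$ by Almgren's theorem. Consequently, at each $X\in\Sigma$ all values of $u$ coincide, and the covering of $B_r(X)\setminus\Sigma$ by germs of branches is connected for small $r$. Otherwise $T$ would split near $X$ into parts of smaller multiplicity. This gives the following principle.
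\begin{enumerate}[label=(M),leftmargin=3em]
\item If Lemma~\ref{lem:loops} applies to $\Sigma$ in affine coordinates centered at $X\in\Sigma$, then all branches of $u$ along its circle are continuations of one germ around that circle.
\end{enumerate}

By \eqref{eq:decay} with $r_0=0$, we have $\beta(x,r)\leq Cr^\alpha$. Let $x$ lie over $X\in\Sigma$. Since $\Lip u$ is small, every plane of the fit in $B_r(x)$ that meets $B_{r/2}(x)$ passes within $r/100$ of $x$, for small $r$. These planes can therefore be matched both upward and downward, and they converge as $r\to0$. We obtain a set $\mathcal L_X$ of at most $q$ linear maps such that
\begin{equation}\label{eq:tangent}
\begin{gathered}
\dist_H\bigl(\supp u(X+Y),\ \bar u(X)+\mathcal L_XY\bigr)\leq C|Y|^{1+\alpha},\\
\dist\bigl(Du_l(X+Y),\mathcal L_X\bigr)\leq C|Y|^\alpha,\qquad
\dist_H(\mathcal L_X,\mathcal L_{X'})\leq C|X-X'|^\alpha.
\end{gathered}
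\end{equation}
Here $\dist_H$ is Hausdorff distance and $X'\in\Sigma$. The second estimate holds off $\Sigma$, and follows by chaining upward from scale $0$ to scale $|Y|$ at regular points. The third follows from the first by matching.

We claim that $\mathcal L_X$ has one element. Suppose it contains $\ell_1\neq\ell_2$. Their graphs lie in a tangent cone, so $\ker(\ell_1-\ell_2)$ lies in a $(k-2)$-plane $L$. For $X',X''\in\Sigma$ near $X$, all values of $u(X'')$ coincide, so \eqref{eq:tangent} at $X'$ gives
\[
|(\ell_1-\ell_2)(X''-X')|\leq C\bigl(|X'-X|^\alpha+|X''-X'|^\alpha\bigr)|X''-X'|.
\]
Thus (M) applies to all small circles about $X+L$. By the second estimate in \eqref{eq:tangent} and continuity, all branches along such a circle, of radius $r$, have derivative within $Cr^\alpha$ of the same element of $\mathcal L_X$. They therefore differ by $O(r^{1+\alpha})$. This contradicts the first estimate, and proves the claim.

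Write $\mathcal L_X=\{\ell_X\}$, $v=\sum_l\cur{u_l-\bar u}$, and $d=\dist(\cdot,\Sigma)$. Then $\bar u\in C^1$ and
\begin{equation}\label{eq:holder}
|Dv|+|D\bar u-\ell_X|\leq Cr^\alpha\quad\text{in }B_r(X),\qquad X\in\Sigma.
\end{equation}

\subsection{Frequency}
Let $J(p)=\sqrt{\det(I+p^Tp)}$ be the area integrand. For $X\in\Sigma$ and $\ell=\ell_X$, introduce \textbf{normalized coordinates} by
\[
v_X(Y):=(I+\ell\ell^T)^{-1/2}\,v\bigl(X+(I+\ell^T\ell)^{-1/2}Y\bigr).
\]
In these coordinates, the quadratic form $D^2J(\ell)$ agrees with $J(\ell)|p|^2$ on rank-one matrices. The difference is thus a combination of $2\times2$ minors. By Stokes' theorem for graph currents, its integral depends only on boundary values. Now compare $T$ with graphs that have the same average $\bar u$. The linear term in the expansion of $\sum_lJ$ about $D\bar u$ vanishes. By \eqref{eq:holder} we obtain
\begin{equation}\label{eq:almostmin}
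\int_{B_r}|Dv_X|^2\leq\bigl(1+Cr^\alpha+C\Lip w\bigr)\int_{B_r}|Dw|^2
\end{equation}
for small $r$, whenever $w$ has zero average, $\Lip w\leq1$, and $w=v_X$ on $\partial B_r$.

Put $\bD=\int_{B_r}|Dv_X|^2$, $\bH=\int_{\partial B_r}|v_X|^2$, and $\bN=\bN_X(r)=r\bD/\bH$. Here $\bH>0$, since otherwise \eqref{eq:almostmin} gives $v=0$ near $X$ and $X\notin\Sigma$. For $1\leq\kappa\leq\Lambda$ let $p=k-2+2\kappa$ and $W_\kappa=r^{-p}(\bD-\kappa\bH/r)$. Let $w$ be the $\kappa$-homogeneous extension of $v_X|_{\partial B_r}$, so that $\Lip w\leq C\Lambda r^\alpha$. For almost every small $r$, differentiation and \eqref{eq:almostmin} give
\begin{equation}\label{eq:weiss}
\begin{split}
r^pW_\kappa'&=\int_{\partial B_r}\Bigl|\partial_rv_X-\frac\kappa rv_X\Bigr|^2+\frac pr\Bigl(\int_{B_r}|Dw|^2-\bD\Bigr)\\
&\geq\int_{\partial B_r}\Bigl|\partial_rv_X-\frac\kappa rv_X\Bigr|^2-C_\Lambda r^{\alpha-1}\bD.
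\end{split}
\end{equation}
Taking $\kappa=\bN(r)$ at a given radius yields
\begin{equation}\label{eq:freq}
\bN'\geq\frac r\bH\int_{\partial B_r}\Bigl|\partial_rv_X-\frac\bN rv_X\Bigr|^2-C_\Lambda r^{\alpha-1}
\qquad\text{where }1\leq\bN\leq\Lambda.
\end{equation}
Hence $\max\{1,\min\{\bN,\Lambda\}\}+C_\Lambda r^\alpha$ is nondecreasing for small $r$. So the limit $\nu(X)=\lim_{r\to0}\max\{1,\bN_X(r)\}\in[1,\infty]$ exists. Set $\nu_0=\inf_\Sigma\nu$.

On an interval where $|\bN-\kappa|$ is bounded away from zero, $r^{-p}\bD\leq C|W_\kappa|$. There \eqref{eq:weiss} gives $W_\kappa'\geq-Cr^{\alpha-1}|W_\kappa|$. Integrating, we find for small $r$ that
\begin{equation}\label{eq:growth}
\bH\geq c_Xr^{k-1+2\kappa}\quad\text{if }\kappa>\nu(X),\qquad
\bD\leq Cr^{k-2+2\kappa}\quad\text{if }1\leq\kappa<\nu_0.
\end{equation}
The second bound is locally uniform in $X\in\Sigma$, by the almost monotonicity of $\bN$. The first bound and \eqref{eq:holder} show that $\nu_0\geq1+\alpha$.

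\subsection{Regularity of the average and finiteness of the frequency}
Fix $1<\kappa<\nu_0$ with $2\kappa\notin\mathbb Z$. Off $\Sigma$ the branches satisfy $|D^ju_l|\leq C_jd^{1-j}$ for $j\geq1$, and their differences solve linear elliptic systems. By \eqref{eq:growth} and $\bH\leq r\bD$, interior estimates give $|D^jv|\leq C_jd^{\kappa-j}$. Vertical variations of $T$ give
\[
\operatorname{div}DJ(D\bar u)=\operatorname{div}G,\qquad G:=DJ(D\bar u)-\frac1q\sum_lDJ(Du_l).
\]
The function $G$ is quadratic in $Dv$. It vanishes on $\Sigma$, and $|D^jG|\leq C_jd^{2\kappa-2-j}$ elsewhere. So $G$ belongs to the H\"older class $C^{2\kappa-2}$, and Schauder theory gives
\begin{equation}\label{eq:average}
\bar u\in C^{2\kappa-1}_{\rm loc}.
\end{equation}

\begin{lemma}
We have $\nu_0<\infty$.
\end{lemma}
\begin{proof}
Otherwise $\bar u$ is smooth, and $v$ and its derivatives vanish to infinite order on $\Sigma$. Let $g$ be the induced metric of the graph of $\bar u$. The equations $g^{ab}(Du_l)\partial_a\partial_bu_l=0$ and the local bound on $D^2u_l$ give $|\Delta_gv|\leq C|\nabla v|$ off $\Sigma$. We follow \cite{GL}. On $g$-geodesic balls about a point of $\Sigma$, put
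\[
H=\int_{\partial B_r}|v|^2,\quad D=\int_{B_r}|\nabla v|^2,\quad
I=\int_{\partial B_r}v\cdot\partial_rv,\quad K=\int_{\partial B_r}|\partial_rv|^2,
\]
summing over the branches. Quadratic expressions in $v$ and $\nabla v$, summed in this way, are single-valued Lipschitz functions. The divergence theorem therefore gives
\[
I=D+\int_{B_r}v\cdot\Delta_gv,\quad H'=\tfrac{k-1}rH+2I+O(H),\quad D'=2K+\tfrac{k-2}rD+O(D).
\]
Since $\int_{B_r}|v|^2\leq C(rH+r^2D)$, we have $|I-D|\leq C(rH+r^2D)^{1/2}D^{1/2}$. As $v$ does not vanish identically near the center, this forces $H>0$ for small $r$. Where $rI/H\geq1$, it also gives $D=(1+O(r))I$, and then $|I'-D'|\leq C(HD')^{1/2}\leq C(HK)^{1/2}+CI$. With $y=(HK)^{1/2}/I\geq1$, we obtain at these radii
\[
\bigl(\log(rI/H)\bigr)'\geq\frac{2I}H(y^2-1)-Cy\geq\frac2r(y^2-1)-Cy\geq-C.
\]
Thus $rI/H$ is bounded above as $r\to0$, and $H\geq cr^C$. This contradicts the vanishing to infinite order.
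\end{proof}

\subsection{The Cotton obstruction}
\begin{proof}[End of the proof of Proposition~\ref{prop:flat}]
\emph{Step 1: blow up where the frequency is almost minimal.}
Call a sequence $(X_i,r_i)$, with $X_i\in\Sigma$, \emph{pinched} if the following holds for each $R$: $\bN_X(r)\to\nu_0$, and the errors $Cr^\alpha$ above tend to zero, uniformly for $X\in\Sigma\cap B_{Rr_i}(X_i)$ and $r\leq Rr_i$. For such a sequence put
\[
h_i^2=r_i^{1-k}\bH_{X_i}(r_i),\qquad v_i=h_i^{-1}v_{X_i}(r_i\,\cdot).
\]
The integral of the first term on the right of \eqref{eq:freq} over $(0,Rr_i)$ tends to zero. Hence $\int_{\partial B_\rho}|v_i|^2\to\rho^{k-1+2\nu_0}$, the energies are locally bounded, and $\partial_r(r^{-\nu_0}v_i)\to0$ in $L^2$ on annuli. So $v_i$ converges in $L^2_{\rm loc}$ to a nonzero $\nu_0$-homogeneous function $\varphi$ with zero average.

The same argument shows that $\varphi$ is $\nu_0$-homogeneous about every point of the limit of the rescaled sets $\Sigma$. It is therefore invariant along the span $V$ of these points. Off $V$, the branches converge smoothly to harmonic functions. If $\dim V\geq k-1$, these functions would be affine, which is impossible since $\nu_0>1$. Thus $\dim V\leq k-2$.

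\emph{Step 2: the blow-up is a single cycle.}
For fixed $r$, $\bN_X(r)$ is continuous in $X\in\Sigma$. By almost monotonicity, if $\nu(X)<\nu_0+\eps$, then $|\bN_{X'}(r)-\nu_0|<\eps$ for all $X'\in\Sigma$ near $X$ and all small $r$. It follows that, for sufficiently small $\eps$, the set $\Sigma$ is $(\delta_0/4)$-flat in all small balls centered on $\Sigma$ near such an $X$. Otherwise we would obtain a pinched sequence with $\dim V>k-2$.

Now choose $X_i$ with $\nu(X_i)\to\nu_0$, and then choose $r_i$ small depending on $X_i$. This sequence is pinched. Let $L\supset V$ be a $(k-2)$-plane. For large $i$, principle (M) applies in the rescaled normalized coordinates. So all branches of $\varphi$ along the circle about $L$ are continuations of one germ $f$. If $f$ were single-valued along the circle, the zero average would give $f=0$, and then $\varphi=0$. Hence the circle is not contractible in $\R^k\setminus V$. We conclude that
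\[
V=L,\qquad f=\operatorname{Re}(cz^{\nu_0}),\qquad c\ne0,\qquad\nu_0\notin\mathbb Z.
\]
By \eqref{eq:Q}, one component of $\sum_l\QQ(\varphi_l)$ is a nonzero multiple of $\partial_x|z|^{2\nu_0-4}$. This is not a polynomial on any open set.

\emph{Step 3: $\sum_l\QQ(\varphi_l)$ is a polynomial.}
Fix $0<\eps<\alpha/5$ such that $s=2(\nu_0-\eps)-1$ is not an integer. By \eqref{eq:average}, $\bar u\in C^s_{\rm loc}$. Let $p_i$ be its Taylor polynomial of degree $\lfloor s\rfloor$ at $X_i$. For a function $F$ write $\widetilde F(Y)=r_i^{-1}(F(X_i+r_iY)-\bar u(X_i))$. Put $\lambda_i=h_i/r_i\to0$. By \eqref{eq:growth}, we may take $r_i$ so small that
\[
\lambda_i^2\geq r_i^{2\nu_0-2+2\eps}=r_i^{s-1+4\eps}.
\]
We work on the set where $|Y|\leq i$ and $d(X_i+r_iY)\geq r_i/i$. The constants $C_i$ below do not depend on $r_i$. Near this set, $|\widetilde{\bar u}-\widetilde p_i|\leq C_ir_i^{s-1}$, and the derivatives of every order are bounded independently of $r_i$. Interpolation gives $\|\widetilde{\bar u}-\widetilde p_i\|_{C^3}\leq C_ir_i^{s-1-\eps}$. In particular, the second and third derivatives of both functions are at most $C_ir_i^\alpha$.

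Write $\Cot[F]$ for the coordinate components of the Cotton tensor of the graph of $F$. By the Gauss equation, it is a smooth function of $(DF,D^2F,D^3F)$ that vanishes to second order in $(D^2F,D^3F)$. Hence
\[
\bigl|\Cot[\widetilde{\bar u}]-\Cot[\widetilde p_i]\bigr|\leq C_ir_i^{s-1-\eps+\alpha}=o(\lambda_i^2),
\]
provided that the $r_i$ were chosen small enough. The function $\Cot[\widetilde p_i](Y)=r_i^3\Cot[p_i](X_i+r_iY)$ likewise differs by $o(\lambda_i^2)$ from its Taylor polynomial of degree $\lceil2\nu_0\rceil$.

On the other hand, $\Cot[\widetilde u_l]=0$ for every branch. Expand the sum of these identities about $\widetilde{\bar u}$. The linear terms cancel because $v$ has zero average. In normalized coordinates, locally uniformly off $L$, we obtain
\[
-q\lambda_i^{-2}\Cot[\widetilde{\bar u}]\longrightarrow\sum_l\QQ(\varphi_l).
\]
The right side is thus a limit of polynomials of bounded degree. This contradicts Step~2, and so $\Sigma=\varnothing$.
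\end{proof}

\section{Sheeting near several planes}\label{sec:several}

\begin{proposition}\label{prop:nobubble}
There is no bubble.
\end{proposition}
\begin{proof}
Let $T$ be a bubble. List the planes of $\bC'$, each with both orientations, as $\Pi_1,\Pi_2,\dots$. Let $\xi_j$ be their unit $k$-vectors and $\xi_j^*$ the dual constant forms. Then $\bC'=\sum m_j\cur{\Pi_j}$ with $m_j\geq0$ and $\sum m_j=q$. The subspace $V=\bigcap\Pi_j$ contains $e$ and has dimension at most $k-2$. Define the measures
\[
E=\min_j|\vec T-\xi_j|^2\,\|T\|,\qquad\mu=|e^\perp|^2\,\|T\|\leq CE,
\]
where $e^\perp$ is the component of $e$ normal to $T$. Let $T^j$ be the restriction of $T$ to the set where $j$ is the first index attaining the minimum. We use the same notation for rescalings of $T$.

\emph{Step 1: the tilt concentrates on $V$.}
Cover $\supp T\cap B_R$ by balls of radius $\rho=R^{1-\alpha/2}$ with bounded overlap. By \eqref{eq:bubble}, at most $C(R/\rho)^{k-2}$ of them are within $4\rho$ of two distinct planes of $\bC'$. On each of the others, the tilt-excess inequality gives $E\leq C\rho^kR^{-\alpha}$. Hence $E(B_R)\leq CR^{k-\alpha}$. Since $T$ is not a sum of planes, $E\neq0$. We can therefore choose $R_i\to\infty$ so that $T_i=T_{0,R_i}$ satisfies
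\[
\eps_i^2:=E_i(B_1)\to0,\qquad E_i(B_\lambda)\leq2\lambda^{k-\alpha/2}\eps_i^2\quad(\lambda\geq1).
\]
By $(S_{q-1})$, the convergence is sheeted off $V$. Let $L\subset\Pi_j$ be any $(k-2)$-plane containing $V$. Lift the sheets to the cover of $\Pi_j\setminus L$, subtract constants, and divide by $\eps_i$. The limits are harmonic, satisfy $\QQ=0$, and are constant by Lemma~\ref{lem:liouville}(i). Thus the weak limits $\bar E$ and $\bar\mu$ of $\eps_i^{-2}E_i$ and $\eps_i^{-2}\mu_i$ are supported in $V$, while
\begin{equation}\label{eq:nonzero}
\bar E(\overline{B_1})\geq1.
\end{equation}

\emph{Step 2: approximate $T^j$ locally by cycles.}
We claim that there is $\eta_1>0$, and for each $\kappa>0$ there is $\eta(\kappa)>0$, such that the conditions
\begin{equation}\label{eq:small}
E(B_{2r}(x))\leq\eta_1r^k,\qquad\mu(B_{2r}(x))\leq\eta(\kappa)r^k
\end{equation}
imply that each $T^j$ differs in $B_r(x)$ from a cycle by mass at most $\kappa r^k$.

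To prove this, take rescalings $T_{x,r}$ with $E(B_2)\leq\eta_1$ and $\mu(B_2)\to0$, and let $T_\infty$ be their limit. All mass ratios are at most $q$. By Proposition~\ref{prop:flat} and $(S_{q-1})$, the convergence is sheeted on $\reg T_\infty$, so $T_\infty\in\CC$. By Lemma~\ref{lem:cotton}(i), $|A|$ is constant on each component of $\reg T_\infty$ that meets $B_2$. Such a component defines a part. Its rescalings at large radii converge to a cone, with sheeting at the regular points of that cone. So the constant is zero.

Hence $T_\infty$ is a sum of planes in $B_2$. If $\eta_1$ is small, each plane meeting $\overline{B_1}$ is close to exactly one $\xi_j$. Outside a set of arbitrarily small mass, $T^j$ consists in $B_1$ of graphs converging to the planes close to $\xi_j$. Add to the sum of these planes the boundaries of the affine homotopies to these graphs. The resulting cycles prove the claim.

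\emph{Step 3: approximate $T_i^j$ globally by cycles.}
Choose a cycle $Z_j$ in $B_{100}$ that minimizes the mass of $S_j:=T_i^j-Z_j$. We suppress the index $i$. By Step~2, $\bM(S_j)\to0$. For $x\in B_{90}$ and $r\leq1$, put $\theta(x,r)=r^{-k}\|S_j\|(B_r(x))$.

Suppose that \eqref{eq:small} holds with $\kappa\leq1$, and let $Z$ be the local cycle. Slice $Z-Z_j$ at a suitable radius in $(r/2,r)$, replace $Z_j$ by $Z$ inside that radius, and fill the slice by the isoperimetric inequality. The minimality of $S_j$ gives
\begin{equation}\label{eq:theta}
\theta(x,r/2)\leq C\kappa+C\theta(x,r)^{k/(k-1)}.
\end{equation}
Fix $\theta_0<\omega_k$ so that the last term is at most $\theta(x,r)/2$ when $\theta(x,r)\leq\theta_0$. Since $\mu\leq CE$, there is $\eta_2\in(0,\eta_1]$ such that the bound $\theta\leq\theta_0$ passes from $r$ to $r/2$ whenever $E_i(B_{2r}(x))\leq\eta_2r^k$.

At $\|S_j\|$-almost every $x$, the density of $S_j$ is at least one. So there is a largest dyadic $r_x\leq1$ with $E_i(B_{2r_x}(x))>\eta_2r_x^k$, and $\theta(x,r)\leq\theta_0$ for dyadic $r\in[r_x,1]$. We have $r_x\leq C\eps_i^{2/k}$. By Step~1, $\dist(x,V)\to0$ uniformly for these $x$.

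Given $\kappa\in(0,1)$, choose $n$ with $2^{-n}\leq\kappa$, and put $\rho=2^{n+5}r_x$. If $\mu_i(B_\rho(x))\leq\eta(\kappa)r_x^k$, then $n$ applications of \eqref{eq:theta} give $\theta(x,16r_x)\leq C\kappa$. In that case $\|S_j\|(B_{10r_x}(x))\leq C\kappa E_i(B_{2r_x}(x))$. Otherwise, $\|S_j\|(B_{5\rho}(x))\leq C\rho^k\leq C_\kappa\mu_i(B_\rho(x))$. By Vitali's covering lemma, the measures $\eps_i^{-2}\sum_j\|S_j\|$ have a weak limit $\bar S$ in $B_{90}$, and
\begin{equation}\label{eq:S}
\bar S\leq C\kappa\bar E+C_\kappa\bar\mu\qquad\text{for every }\kappa\in(0,1).
\end{equation}

Define the signed \textbf{mass defect} $\mathcal M_i=\|T_i\|-\sum_jZ_j\llcorner\xi_j^*$. It equals $\frac12E_i+\sum_jS_j\llcorner\xi_j^*$. So $\eps_i^{-2}\mathcal M_i$ has a weak limit $\bar{\mathcal M}$ with
\begin{equation}\label{eq:defect}
|\bar{\mathcal M}-\tfrac12\bar E|\leq\bar S.
\end{equation}

\emph{Step 4: glue $T_i$ to a sum of planes.}
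In $B_{90}$, the cycle $Z_j$ is supported within $o(1)$ of $\Pi_j$. It projects with multiplicity $m_j$ and has excess $O(\eps_i^2)$. If $m_j>0$, apply (R1) with $\delta=\eps_i^{1/k}$. We obtain $m_j$-valued functions $u_j$ on $\Pi_j\cap B_{20}$, tending to zero in the Lipschitz norm, with
\[
\|Z_j-\bG_{u_j}\|(B_{10})\leq C\eps_i^{2-1/k}.
\]
If $m_j=0$, this holds with $\bG_{u_j}:=0$. The measures $\eps_i^{-2}\sum_j|Du_j|^2\,\HH^k\llcorner\Pi_j$ are bounded. Away from $V$, the $u_j$ coincide with the sheets of Step~1, so the weak limit $\bar U$ of these measures is supported in $V$. As $V$ has measure zero, $\|Du_j\|_{L^p}=o(\eps_i)$ for $p=2k/(k+2)<2$. The Sobolev--Poincar\'e inequality \cite[Proposition~2.12]{DLSQ} gives constant tuples $a_j$ with
\begin{equation}\label{eq:poincare}
\int\mathcal G(u_j,a_j)^2=o(\eps_i^2).
\end{equation}
Put $\bC_i=\sum_j\bG_{a_j}$. This is a sum of affine planes parallel to $e$.

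Write $x=(t,x')$ with $t=x\cdot e$. Choose $G=\{|t-t_0|<3,\ |x'|<\rho_0\}$, where $|t_0|<1$ and $2<\rho_0<3$, and let $G_\pm=G\cap\{\pm(t-t_0)>0\}$. We can arrange that $\partial G_\pm$ are null sets for $\bar E+\bar U$. Let $\Omega$ be one of $G_+$, $G_-$, $\R^{k+m}\setminus\overline G$. We construct a cycle that follows $T_i$ in most of $\Omega$ and follows $\bC_i$ outside $\Omega$.

Fix a small $\lambda>0$ and put $\psi=\dist(\cdot,\R^{k+m}\setminus\Omega)$. Let $\chi$ be a Lipschitz cutoff, equal to $0$ on $\{\psi\leq\lambda\}$ and to $1$ on $\{\psi\geq2\lambda\}$. Set
\[
\hat u_j=\boldsymbol\xi^{-1}\circ\boldsymbol\rho\bigl(\chi\,\boldsymbol\xi(u_j)+(1-\chi)\boldsymbol\xi(a_j)\bigr),
\quad\text{so that}\quad|D\hat u_j|\leq C|Du_j|+C\lambda^{-1}\mathcal G(u_j,a_j).
\]
Choose $O=\{\psi>s\}$, with $3\lambda<s<4\lambda$, so that the cycles $Z_j-\bG_{u_j}$ and $T_i-\sum Z_j$ have slices of mass $O(\eps_i^{2-1/k})$ on $\partial O$. Since $(2-\frac1k)\frac k{k-1}>2$, there are compactly supported currents $W_j,W_0$ in $B_{10}$, of mass $o(\eps_i^2)$, such that
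\[
\hat Z_j=\bG_{\hat u_j}+(Z_j-\bG_{u_j})\llcorner O+W_j,\qquad
\hat T=\sum_j\hat Z_j+\Bigl(T_i-\sum_jZ_j\Bigr)\llcorner O+W_0
\]
are cycles in $B_{10}$. Up to mass $o(\eps_i^2)$, $\hat T$ equals $T_i$ in $O$ and $\bC_i$ outside $\Omega$. Up to the same error, its defect $\|\hat T\|-\sum\hat Z_j\llcorner\xi_j^*$ equals $\mathcal M_i$ in $O$, and elsewhere is at most the excess of the graphs of the $\hat u_j$. By \eqref{eq:poincare}, that excess is at most $(C\bar U(\overline\Omega\cap\{\psi\leq5\lambda\})+o(1))\eps_i^2$. We now let $\lambda\to0$ sufficiently slowly with $i$.

A constant form vanishes on compactly supported cycles. So differences of mass, computed in a large ball, equal differences of total defect, and the defect of $\bC_i$ is zero. For $\Omega=\R^{k+m}\setminus\overline G$ we obtain a compactly supported modification $T^{\rm out}$ of $T_i$. It equals $\bC_i$ in $G$ up to mass $o(\eps_i^2)$, and
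\begin{equation}\label{eq:out}
\bM(T^{\rm out})-\bM(T_i)\leq(-\bar{\mathcal M}(G)+o(1))\eps_i^2.
\end{equation}
For $\Omega=G_\pm$ we obtain compactly supported modifications $T^\pm$ of $\bC_i$. They equal $\bC_i$ outside $G_\pm$ up to mass $o(\eps_i^2)$, and
\begin{equation}\label{eq:in}
\bM(T^\pm)-\bM(\bC_i)\leq(\bar{\mathcal M}(G_\pm)+o(1))\eps_i^2,\qquad
\int|e^\perp|^2d\|T^\pm\|\geq(\bar\mu(G_\pm)-o(1))\eps_i^2.
\end{equation}

\emph{Step 5: stretch along $e$.}
Let $\Psi_\pm(t,x')=(2t+c_\pm,x')$ map $G_\pm$ onto $G$. These maps preserve $\bC_i$. Their Jacobian on a $k$-plane is
\[
\sqrt{4-3|e^\perp|^2}\leq2-\tfrac34|e^\perp|^2.
\]
The current $T^{\rm out}+(\Psi_\pm)_\#(T^\pm-\bC_i)$ is a competitor for $T_i$. By \eqref{eq:out} and \eqref{eq:in},
\[
0\leq-\bar{\mathcal M}(G)+2\bar{\mathcal M}(G_\pm)-\tfrac34\bar\mu(G_\pm).
\]
Adding the two inequalities gives $\bar\mu(G)=0$. Letting $\kappa\to0$ in \eqref{eq:S} gives $\bar S(G)=0$. By \eqref{eq:defect} and \eqref{eq:nonzero}, $\bar{\mathcal M}(G)\geq\frac12$. Now \eqref{eq:out} contradicts the minimality of $T_i$.
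\end{proof}

\begin{proof}[Proof of $(S_q)$]
Let $T_i\to\bC$, and rescale so that this holds in $B_{10}$. Propositions~\ref{prop:dichotomy} and~\ref{prop:nobubble} give \eqref{eq:allscales}. Hence every tangent plane of $\reg T_i\cap B_1$ is within $o(1)$ of one of the distinct planes of $\bC$. Group the components of $\reg T_i\cap B_1$ accordingly. This writes $T_i$ as a sum of parts, each converging to a single plane of multiplicity at most $q$. Proposition~\ref{prop:flat} or $(S_{q-1})$ applies to each part, and the induction is complete.
\end{proof}

\section{From sheeting to the main theorems}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By the statements $(S_q)$, the convergence is sheeted on $\reg T$, so $T\in\CC$. In particular, tangent cones of members of $\CC$ belong to $\CC$. If such a cone is invariant along a line, then $|A|$ is locally constant on its regular set by Lemma~\ref{lem:cotton}(i). It vanishes by homogeneity. The cone is therefore a sum of planes containing that line, and $(S_q)$ gives sheeting at the point in question.

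Suppose that points $y_j\neq x$ at which sheeting fails converge to $x\in\mathcal U$. Put $s_j=|y_j-x|$. We can choose $i(j)$ so that $(T_{i(j)})_{x,s_j}$ converges to a tangent cone of $T$ at $x$, and $\mathfrak r_{T_{i(j)}}(y_j)/s_j\to0$. This sequence is not sheeted at the unit vector $y=\lim(y_j-x)/s_j$. But every tangent cone of a cone at $y$ is invariant along $\R y$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Theorem~\ref{thm:C}, applied to the constant sequence, gives local finiteness. Applied to the rescalings at any $x\in\supp T$, it gives sheeted convergence to the tangent cones away from the vertex. Thus, in a small punctured ball about $x$, the germs of sheets form a properly immersed manifold on which the distance to $x$ has no critical point. This manifold has finitely many components $M_a$, each with connected cross-sections. Each $M_a$, taken with multiplicity one, defines a part of $T$.

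Suppose that some rescalings of $M_a$ converge to a cone with $A=0$. The cross-section is then a connected covering of a great sphere $S^{k-1}$, so it covers that sphere once because $k\geq3$. By Allard's theorem, $M_a$ extends smoothly across $x$. If a tangent cone of $T$ at $x$ is a sum of planes, this applies to every $M_a$, and $T$ is immersed at $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(i) and (ii)]
By Theorem~\ref{thm:A}, near a branch point $T$ is the sum of the graphs of analytic functions $f_1,\dots,f_q$ over the tangent plane. They vanish to order at least two and are not all equal. This gives rapid decay. Let $\nu\geq2$ be the least vanishing order, and let $p_l$ be the Taylor term of $f_l$ of degree $\nu$. The only normalized tangent function is a positive multiple of $\sum_l\cur{p_l}$, so the planar frequency is $\nu$. Each $p_l$ is harmonic with $\QQ(p_l)=0$. If the tangent function is invariant along a line, then so is each $p_l$, and Lemma~\ref{lem:cotton}(ii) gives $\nu=2$.

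If $\nu\geq3$, the branch point is a zero of $A$ on a nonplanar sheet. Suppose that such zeros accumulate at $x\in\mathcal U$. Infinitely many lie on one nonplanar component $M_a$ from the preceding proof. Rescale by their distances to $x$. The limit is a cone over a connected immersed link, with $A=0$ along a ray. It is planar by Lemma~\ref{lem:cotton}(iii), so $M_a$ extends smoothly across $x$. The zeros of $A$ then accumulate at $x$ on this smooth sheet, contradicting Lemma~\ref{lem:cotton}(iii).
\end{proof}

\section{The Harvey--Lawson cone and sharpness}\label{sec:examples}

\begin{proof}[Proof of Theorem~\ref{thm:B}(iii)]
The cone
\[
N=\{z\in\C^k:|z_1|=\dots=|z_k|,\ z_1\cdots z_k\in[0,\infty)\}
\]
is special Lagrangian for a suitable phase \cite[Section~III.3]{HL}. Its link is a flat torus, so its metric $dr^2+r^2g_{\rm flat}$ is locally conformally flat. The curve $(e^{is}z_1,e^{-is}z_2,z_3,\dots,z_k)$ lies in $N$, and its acceleration is not tangent to $N$. Thus $A\neq0$ everywhere on $N\setminus\{0\}$.

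Let $U\in SO(3)\subset SU(k)$ act on the first three coordinates as a rotation about $(1,1,1)$ by a small nonzero angle. Then $T=\cur N+U_\#\cur N$ is special Lagrangian, hence minimizing, and its regular part is locally conformally flat. It is a cone and is not a sum of planes, so it is not immersed at $0$.

The rotations are generated by the field $(z_2-z_3,z_3-z_1,z_1-z_2,0,\dots,0)$. At $(1,i,-i,1,\dots,1)\in N$, this field preserves $|z_1|$ to first order but not $|z_2|$. So $UN\neq N$. Since $N\setminus\{0\}$ is connected and analytic, the two cones have no open subset in common. On the other hand, $U$ fixes the $(k-2)$-dimensional manifold $\Gamma=\{z\in N\setminus\{0\}:z_1=z_2=z_3\}$ pointwise. At $z\in\Gamma$ it preserves the oriented plane
\[
T_zN=T_z\Gamma\oplus\{iz_1(a_1,a_2,a_3,0,\dots,0):a_j\in\R,\ a_1+a_2+a_3=0\}.
\]
Every point of $\Gamma$ is therefore a branch point of density $2$. Its frequency is $2$ because $A\ne0$. Almgren's theorem gives the matching upper bound on the dimension.
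\end{proof}

\begin{remark}
The common line is needed for sheeting. The Lagrangian catenoid is special Lagrangian and locally conformally flat \cite{HL,Blair}. Its rescalings converge to two planes meeting only at the origin, and their curvature is unbounded there. Minimization cannot be replaced by stationarity either: the rescalings of the conformally flat catenoid in $\R^{k+1}$ converge as varifolds to a double plane.
\end{remark}

\section{Further questions}\label{sec:questions}
\begin{enumerate}[leftmargin=2em]
\item \emph{Curved ambient spaces.} Our proofs are Euclidean. We do not treat the Riemannian case, which is the fourth question of \cite[Section~8]{Il}.
\item \emph{Frequency at least three.} Theorem~\ref{thm:B} shows that these branch points are isolated from one another. We do not know whether they occur.
\item \emph{The isolated singularities.} When a cone in Theorem~\ref{thm:A} is locally conformally flat, its link is a minimal immersion of closed manifolds of constant curvature. Which of these immersions span area-minimizing cones?
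\end{enumerate}

\end{document}
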